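\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title{The exponent $\omega$ does not imply measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relative to a strong cardinal, we construct a model of ZF without measurable cardinals in which $\omega_1\to(\omega_1)^\alpha_2$ holds for every $\alpha<\omega+\omega$. Hence the exponent $\omega+\omega$ in Kleinberg's measurability theorem cannot be lowered.
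\end{abstract}

\section{Introduction}

The relation $\kappa\to(\kappa)^\alpha_\lambda$ says that every colouring of the subsets of $\kappa$ of order type $\alpha$ with $\lambda$ colours has a homogeneous set of size $\kappa$. Kleinberg \cite{kleinberg} proved in ZF that for uncountable $\kappa$,
\[
\kappa\to(\kappa)^{\omega+\omega}_2\ \Longrightarrow\ \forall\lambda<\kappa\ \ \kappa\to(\kappa)^\omega_\lambda\ \Longrightarrow\ \kappa\text{ is measurable}.
\]
See also \cite[Section 2]{chan}. The measure is the $\omega$-club filter. The relation $\kappa\to(\kappa)^\omega_2$ already makes this filter an ultrafilter, and under countable choice it therefore yields a measurable cardinal. Spector \cite{spector} showed that no infinite exponent partition relation has consistency strength strictly between an inaccessible and a measurable cardinal. These results leave open whether $\kappa\to(\kappa)^\omega_2$ implies measurability in ZF. We show that it does not.

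\begin{theorem}\label{main}
If ZFC + ``there is a strong cardinal'' is consistent, then so is ZF together with the following:
\begin{enumerate}
\item $\omega_1\to(\omega_1)^\alpha_2$ for every $\alpha<\omega+\omega$.
\item There is no measurable cardinal.
\end{enumerate}
\end{theorem}

Here an uncountable cardinal $\lambda$ is measurable iff it carries a $\lambda$-complete nonprincipal ultrafilter, normal or not. By Kleinberg's implications, both $\omega_1\to(\omega_1)^\omega_\omega$ and $\omega_1\to(\omega_1)^{\omega+\omega}_2$ fail in our model. Its club filter on $\omega_1$ is an ultrafilter which is not countably complete.

The closest earlier constructions are Mitchell's models in which the club filter on $\omega_1$ is an ultrafilter \cite{mitchell1,mitchell2}, and Woodin's unpublished use of Radin forcing to obtain the countable exponent partition relations on $\omega_1$. In those models $\omega_1$ is measurable. Section~\ref{sec:radin} adapts Radin's forcing \cite{radin}, Mitchell's genericity criterion \cite{mitchell1} and the method of weak repeat points; see \cite{gitik} for these. The use of an ultrafilter on $\omega$ to control mutually generic extensions in Section~\ref{sec:model} comes from the analysis by Larson and Zapletal \cite{lz} of the barren extension of Henle, Mathias and Woodin \cite{hmw}.

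The model is generated by Radin clubs whose points carry integer labels. Each new club confines the labels to a smaller infinite set. The main step is to amalgamate two finite systems of such clubs over a common subsystem. This gives the homogeneity needed for the partition relations, and the freedom to choose the labels in the amalgam excludes every measure.

Section~\ref{sec:types} defines types of generic objects and their concatenation. Section~\ref{sec:radin} builds Radin clubs whose gaps are filled according to a given type. Section~\ref{sec:frames} proves the amalgamation lemma. Section~\ref{sec:model} defines the model and proves Theorem~\ref{main}.

\section{Types and their products}\label{sec:types}

\subsection{Conventions}

Fix an extender embedding $j:V\to M$ with critical point $\kappa$ and $V_{\kappa+\omega}\subseteq M$. By cutting off the universe, we assume that there is no inaccessible cardinal above $\kappa$. Put $\Omega=\beth_\omega(\kappa)^+$ and let $K\subseteq\Col(\omega,{<}\Omega)$ be $V$-generic. We work in $V[K]$. \emph{Definable} means definable in $V[K]$ with a predicate for $V$, and \emph{$W$-definable} means definable from parameters in $W$. We use two standard facts on the collapse \cite{solovay}.
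\begin{enumerate}[label=(F\arabic*)]
\item If $z$ is a bounded subset of $\Omega$, then $V[K]$ is a $\Col(\omega,{<}\Omega)$-generic extension of $V[z]$. So definable properties of elements of $V[z]$ are expressible in $V[z]$.
\item Suppose $\omega\le\lambda<\Omega$. A generic extension by a poset of size $\le\lambda$ is contained in a $\Col(\omega,\lambda)$-generic extension, and is generic over each intermediate model $V[z]$ for a poset of size $\le\lambda$.
\end{enumerate}

A \emph{base} is a model $W=V[r]$, where $r$ is a real in a generic extension of $V$ by a poset of size $<\kappa$. The definitions below are relative to a base $W$, and all choices are made in $W$ unless we say otherwise. This is possible by (F1). Put $H_\delta=H((2^\delta)^+)^W$. The embedding lifts uniquely to $j:W\to M[r]$. For $z\in H_\kappa$, put
\[
\mu_z=\{Y\in W: Y\subseteq V_\kappa^W\wedge z\in j(Y)\}.
\]
By the L\'evy--Solovay argument, $\mu_z$ generates the corresponding ultrafilter of any larger base.

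An \emph{object} is a subset of a set in $W$ of hereditary size $<\Omega$, or a finite tuple of such subsets. We code objects by sets of ordinals when convenient. An object $x$ is \emph{$\gamma$-small} iff there is a $V$-generic $g\subseteq\Col(\omega,(2^\gamma)^V)$ such that $W[x]\subseteq V[g]$ and $x$ is hereditarily countable in $V[g]$. A $W$-definable set of $\gamma$-small objects is determined by the set in $W$ of pairs $(p,\dot x)$ such that the collapse condition $p$ forces the nice name $\dot x$ into it. Therefore:
\begin{enumerate}[label=(F\arabic*),start=3]
\item If $\gamma<\delta$ and $\delta$ is inaccessible in $W$, then there are fewer than $\delta$ many $W$-definable sets of $\gamma$-small objects, as counted in $W$. A $W$-definable map from the $\gamma$-small objects into $W$ thus takes fewer than $\delta$ values.
\end{enumerate}

A \emph{coded set} is the projection of a set with an infinitary Borel code in $W$ of hereditary size $<\Omega$. Such codes are countable in $V[K]$, so coded sets are analytic. A statement is \emph{local at $\delta$} iff it is built from $\Pi^1_2$ assertions about elements of $H(\beth_\omega(\delta))^W$ by connectives and quantifiers over that set. By Shoenfield absoluteness, a statement local at $\kappa$ holds in $V[K]$ iff it is forced over $M[r]$ by a sufficiently large collapse. Hence a local statement about $z\in H_\kappa$ is true iff it is true of $\mu_z$-almost every $\bar z$, with parameters $j(c)$ replaced by $c$. We call this \emph{reflection}.

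\subsection{Types}

A \emph{track} is a real. One track is called $0$. The letter $F$ always denotes a finite set of tracks containing $0$. A \emph{label at $\beta$} is a function from a finite set of tracks into $H_\beta$. A \emph{trace on $F$} is a set $X$ of triples $(\beta,i,h)$ such that $\beta\le\kappa$ is inaccessible in $V$, $i\in F$, and
\[
X(\beta)=\{(i,h):(\beta,i,h)\in X\}
\]
is a label at $\beta$. The ordinals $\beta$ that occur are the \emph{positions} of $X$. A trace is \emph{above $\gamma$} iff all its positions are $>\gamma$, and similarly for \emph{below}. We write $X_{\le\beta}$, $X_{>\beta}$, $X_{(\alpha,\beta)}$, etc.\ for restrictions to intervals of positions, and $X|F$ for the restriction to the tracks in $F$.

\begin{definition}
Suppose $\delta\le\kappa$ is inaccessible in $W$. A \emph{type at $\delta$} on $F$ is a nonempty family $\tau\in H_\delta$ of codes for nonempty sets of traces on $F$ below $\delta$, called \emph{pure sets}, such that:
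\begin{enumerate}[label=(T\arabic*)]
\item Any two pure sets contain a third. For each $\gamma<\delta$, some pure set consists of traces above $\gamma$. For each sequence $(T_\gamma)_{\gamma<\delta}$ of pure sets there is a pure $T$ such that for all $\gamma$, every $y\in T$ above $\gamma$ belongs to $T_\gamma$.
\item If $\gamma<\delta$, $x$ is $\gamma$-small, and $y$ lies in a pure set and is above $\gamma$, then $(x,y)$ is $\delta$-small and $W[x,y]$ has the same reals as $W[x]$.
\item For every $W$-definable property $\psi$ there is a pure $T$ which \emph{decides} $\psi$: for each $\gamma<\delta$ and each $\gamma$-small $x$, the truth value of $\psi(x,y)$ is the same for all $y\in T$ above $\gamma$.
\end{enumerate}
\end{definition}

A type is understood to record $\delta$, and we count the union of its pure sets as pure. By (T1), fewer than $\delta$ pure sets contain a common pure set. Being a type is a local property: by (T2), only definable sets of $\delta$-small objects matter in (T3), and these are given by sets of pairs $(p,\dot x)$.

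A type at $\kappa$ in $W$ remains a type in any larger base $V[r']$. For (T2) and (T3), absorb $r'$ into $x$. For (T1), each term of a new sequence of pure sets has fewer than $\kappa$ possible values in $W$.

\begin{lemma}\label{measure}
Suppose $\mu$ is a $\delta$-complete ultrafilter on a set of indices $\nu$, each $\tau_\nu$ is a type at $\delta_\nu<\delta$, and $\nu\mapsto\delta_\nu$ represents $\delta$ modulo $\mu$. Suppose $T_\nu$ is pure for $\tau_\nu$ and decides the $W$-definable property $\psi(\cdot,\nu,\cdot)$. Then there is $Y\in\mu$ such that for each $\gamma<\delta$ and each $\gamma$-small $x$, the truth value of $\psi(x,\nu,y)$ is the same for all $\nu\in Y$ with $\delta_\nu>\gamma$ and all $y\in T_\nu$ above $\gamma$.
\end{lemma}
\begin{proof}
Let $B_{\gamma,\nu}$ be the set of $\gamma$-small $x$ for which $T_\nu$ gives the value ``true''. By (F3), $\nu\mapsto B_{\gamma,\nu}$ is constant on some $Y_\gamma\in\mu$. Take the diagonal intersection of the $Y_\gamma$.
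\end{proof}

\subsection{Letters}

A \emph{letter at $\delta$} is a pair $p=(\tau,\ell)$, where $\tau$ is a type at $\delta$ and $\ell$ is a label at $\delta$ with $0\in\dom(\ell)$. If $y$ is a trace below $\delta$, then $y^p$ is $y$ with the label $\ell$ added at position $\delta$. Traces of this form are called \emph{pieces}. Put $T^p=\{y^p:y\in T\}$.

Suppose $p,q$ are letters at $\kappa$. We write
\[
p|F=q
\]
iff the label of $p$ restricts on $F$ to the label of $q$, and every pure set of $q$ contains $T|F=\{y|F:y\in T\}$ for some pure set $T$ of $p$. In this case every such $T|F$ meets every pure set of $q$, and so by (T3) it contains one. In particular, when no track is removed, we obtain an equivalence relation. We write it as $p=q$.

A \emph{$p$-set} is a set of pieces of the form $\bigcup_{\bar p\in Y}(T_{\bar p})^{\bar p}$, where $Y\in\mu_p$ is a set of letters on the tracks of $p$ and $T_{\bar p}$ is pure for $\bar p$. The $p$-sets satisfy (T1). If $Z$ is a set of pieces given by a sequence of codes in $H(\beth_\omega(\delta))^W$, one for each last position $\delta<\kappa$, then by reflection
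\begin{equation}\label{criterion}
Z\text{ contains a $p$-set}\iff j(Z)\supseteq T^p\text{ for some pure set $T$ of $p$.}
\end{equation}
For a set $Z$ of pieces and a set $T$ of traces, put
\[
Z*T=\{z\cup y: z\in Z,\ y\in T,\ y\text{ is above the last position of }z\}.
\]
The \emph{product} $pq$ has the label of $q$. Its pure sets are the sets $Z*T$, where $Z$ is a $p$-set and $T$ is pure for $q$.

\begin{lemma}\label{product}
Suppose $p,q$ are letters at $\kappa$.
\begin{enumerate}[label=(\alph*)]
\item $pq$ is a letter. Up to equivalence, it depends only on the classes of $p,q$, and it is unchanged in a larger base.
\item If $Z_1$ is a $p$-set and $Z_2$ is a $q$-set, then $Z_1*Z_2$ contains a $pq$-set. Every $pq$-set contains a set of this form. The product is associative.
\item If $p|F=p'$, then every $p'$-set contains $Z|F$ for some $p$-set $Z$. If also $q|F=q'$, then $(pq)|F=p'q'$.
\end{enumerate}
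\end{lemma}
\begin{proof}
(a) Property (T1) is inherited from the two factors, and (T2) follows by applying (T2) twice. For (T3), first choose $T$ deciding $\psi(x,z\cup y)$, with $(x,z)$ as the small object. The value obtained is a definable property of $(x,z)$, and Lemma~\ref{measure} gives a $p$-set $Z$ deciding it. Then $Z*T$ decides $\psi$. The other assertions follow from (\ref{criterion}).

(b) The pieces in $j(Z_1)$ which end below $\kappa$ are exactly those in $Z_1$. Hence $(Z_1*T)^{pq}=j(Z_1)*T^q$. This and (\ref{criterion}) give the first assertion. Conversely, if $j(Z)\supseteq j(Z_1)*T^q$, then almost every $\bar q$ has a pure set $T_{\bar q}$ with $Z\supseteq Z_1*(T_{\bar q})^{\bar q}$. Associativity now follows from that of $*$.

(c) Apply (\ref{criterion}) to the preimage of the given $p'$-set under restriction. The second assertion follows from the first.
\end{proof}

A \emph{word} is a finite sequence of letters at $\kappa$. In an equation, a word stands for its product.

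\section{The Radin types}\label{sec:radin}

\subsection{Runs}

Fix $F$. We define nodes and sequences by recursion on the inaccessible cardinals $\delta\le\kappa$ of $W$. A \emph{node at $\delta$} is a pair $\nu=(\ell_\nu,h_\nu)$, where $\ell_\nu$ is a label at $\delta$ with $0\in\dom(\ell_\nu)\subseteq F$, and $h_\nu$ is either a type at $\delta$ on $F$ or a sequence at $\delta$. In the first case $\nu$ is a \emph{successor node}, and in the second a \emph{limit node}. Put $\delta_\nu=\delta$. A \emph{sequence at $\delta$} is a sequence $w$ of $\delta$-complete ultrafilters on the set of nodes below $\delta$ such that $0<\lh(w)<(2^\delta)^+$ and:
\begin{enumerate}
\item $\nu\mapsto\delta_\nu$ represents $\delta$ modulo each $w(\xi)$;
\item $w(0)$ concentrates on successor nodes;
\item for $\xi>0$, $w(\xi)$ concentrates on limit nodes, and $\nu\mapsto h_\nu$ represents $w\res\xi$ modulo $w(\xi)$.
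\end{enumerate}
A function $A\in W$ is \emph{$w$-large} iff $\dom(A)\in\bigcap_\xi w(\xi)$, $A(\nu)$ is a pure set of $h_\nu$ for successor nodes $\nu$, and $A(\nu)=\emptyset$ for limit nodes. $B$ \emph{refines} $A$ iff $\dom(B)\subseteq\dom(A)$ and $B(\nu)\subseteq A(\nu)$ throughout $\dom(B)$.

Fix a track $i\notin F$ and identify a node $\nu$ with the label $\ell_\nu\cup\{(i,h_\nu)\}$. Write $y^\nu$ for $y$ with this label added at $\delta_\nu$. The \emph{heads} of a trace on $F\cup\{i\}$ are its positions on track $i$. A trace $X$ on $F\cup\{i\}$ below $\delta$ is a \emph{$w$-run} iff:
\begin{enumerate}[label=(R\arabic*)]
\item The set of heads is closed and unbounded in $\delta$. Its limit points below $\delta$ are the \emph{limit heads}, and its other points are the \emph{successor heads}.
\item At a successor head $\beta$, the label is a successor node $\nu$, and the \emph{gap} $X_{(\alpha,\beta)}$ lies in a pure set of $h_\nu$. Here $\alpha$ is the preceding head, or $0$ if there is none.
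\item At a limit head $\beta$, the label is a limit node $\nu$. For each such pair $(\beta,\bar w)=(\beta,h_\nu)$, and also for $(\beta,\bar w)=(\delta,w)$:
\begin{enumerate}[label=(\alph*)]
\item for every $\bar w$-large $A$, $X_{(\alpha,\beta)}$ follows $A$ for all sufficiently large heads $\alpha<\beta$;
\item for every $Y\in\bigcup_\xi\bar w(\xi)$, the heads with label in $Y$ are unbounded in $\beta$.
\end{enumerate}
\end{enumerate}
Here a trace \emph{follows} $A$ iff the label $\nu$ of each of its heads is in $\dom(A)$, and the gap at each successor head is in $A(\nu)$. For a limit node $\nu$, a \emph{$\nu$-run} is an $h_\nu$-run. The \emph{initial segments} of a run $X$ are $\emptyset$ and the traces $X_{\le\beta}$ for heads $\beta$. The tail of a $w$-run above a head is a $w$-run. So is an initial segment of a run followed by any $w$-run above it.

Let $R_i(w,A)$ be the set of $w$-runs following $A$. It has a code in $H_\delta$, since its definition uses only conjunctions and disjunctions of length $\le2^\delta$. Put
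\[
R_i(w)=\{R_i(w,A): A\text{ is $w$-large}\}.
\]
Nodes and large functions for $w$ are always taken from the base in which $w$ was defined. Note that $w$ does not mention $i$. Thus $i$ may be taken from a larger base, and changing $i$ merely renames a track. In the proofs of this section we take $i\in W$.

Put $\tau_\nu=h_\nu$ for successor nodes and $\tau_\nu=R_i(h_\nu)$ for limit nodes.

\begin{lemma}\label{exist}
Every $R_i(w,A)$ is nonempty, and $R_i(w)$ satisfies (T1).
\end{lemma}
\begin{proof}
For (T1), apply the relevant intersection to the domains, and apply (T1) for $h_\nu$ to the values at each successor node $\nu$.

We prove nonemptiness by induction on $\delta$. In $V[K]$, choose large functions $A=A_0,A_1,\dots$, each refining the previous one, so that every large function is refined by some $A_n$. List $\bigcup_\xi w(\xi)$ as $Y_0,Y_1,\dots$ with infinite repetitions. For almost every limit node $\nu$, the restriction of $A_n$ to the nodes below $\delta_\nu$ is $h_\nu$-large. So we can pick $\nu_n\in Y_n\cap\dom(A_n)$, having this property if it is a limit node, with $\delta_{\nu_n}$ increasing and cofinal in $\delta$. Let $y_n$ be a member of $A_n(\nu_n)$ or a $\nu_n$-run following $A_n$, as appropriate, chosen above $\delta_{\nu_{n-1}}$ when $n>0$. Then $\bigcup_n y_n^{\nu_n}\in R_i(w,A)$.
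\end{proof}

\begin{lemma}\label{reach}
Suppose $Y\in w(\xi)$ and $T_\nu\in\tau_\nu$ for $\nu\in Y$. There is a large $A$ such that every run following $A$ has an initial segment $y^\nu$ with $\nu\in Y$ and $y\in T_\nu$.
\end{lemma}
\begin{proof}
If $\xi=0$, admit only successor nodes $\nu\in Y$, put $A(\nu)=T_\nu$, and use the first head.

Suppose $\xi>0$. We may assume that $Y$ consists of limit nodes. Write $T_\nu=R_i(h_\nu,A_\nu)$. The map $\nu\mapsto A_\nu$ represents a $(w\res\xi)$-large function $A^*$. Shrinking $Y$, we assume that each $A_\nu$ is the restriction of $A^*$ to the nodes below $\delta_\nu$. Let $Y^+$ be the set of limit nodes $\nu$ such that $Y\cap V^W_{\delta_\nu}$ belongs to a measure of $h_\nu$. Then $Y^+\in w(\eta)$ for all $\eta>\xi$. So $A^*$ extends to a $w$-large $A$ with domain $\dom(A^*)\cup Y\cup Y^+$.

Suppose $X$ follows $A$. By (R3b) there is a least head $\beta$ with label $\nu\in Y$, and no earlier head has its label in $Y^+$. Thus $X_{<\beta}$ follows $A^*$ and belongs to $T_\nu$.
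\end{proof}

\subsection{The Prikry property}

\begin{theorem}\label{prikry}
If $w$ is a sequence at $\delta$, then $R_i(w)$ is a type at $\delta$.
\end{theorem}

We prove this by induction on $\delta$. So $\tau_\nu$ is a type for each node $\nu$ below $\delta$. For $\gamma<\delta$, a \emph{$\gamma$-stem} is a $\gamma$-small pair $(x,S)$ in which $S$ is a trace with all positions $\le\gamma$.

Suppose $x$ is $\gamma$-small and $X$ is a run above $\gamma$. Then for each head $\beta$,
\begin{equation}\label{stems}
(x,X_{\le\beta})\text{ is a $\beta$-stem, and }W[x,X_{\le\beta}]\text{ has the same reals as }W[x].
\end{equation}
This follows by induction on $\beta$ from (T2), applied to the last gap at a successor head and to $X_{<\beta}$ at a limit head.

\begin{claim}\label{open}
Suppose $G$ is a $W$-definable property. There is a large $A$ such that for each $\gamma<\delta$ and each $\gamma$-small $x$, the statement ``$G(x,S)$ holds for some initial segment $S$ of $X$'' has the same truth value for all runs $X$ above $\gamma$ which follow $A$.
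\end{claim}
\begin{proof}
Call a stem $(x,S)$ \emph{sure} iff for some large $B$, every run following $B$ lies above $S$ and has an initial segment $S'$ with $G(x,S\cup S')$. A stem satisfying $G$ is sure. By (F3) and diagonal intersection, there is a large $A_0$ such that for every sure $\gamma$-stem, every run above $\gamma$ following $A_0$ has such an initial segment.

For each node $\nu$, choose $T_\nu\in\tau_\nu$ deciding ``$(x,S\cup y^\nu)$ is sure''. Let $Y_\xi\in w(\xi)$ be given by Lemma~\ref{measure}. Suppose $(x,S)$ is a $\gamma$-stem for which the value on some $Y_\xi$ is ``true''. Apply Lemma~\ref{reach} to $Y_\xi$, and refine the resulting function so that its runs lie above $\gamma$ and follow $A_0$. Every such run has an initial segment $y^\nu$ for which $(x,S\cup y^\nu)$ is a sure $\delta_\nu$-stem. The rest of the run follows $A_0$, so it reaches $G$. Hence $(x,S)$ is sure.

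Let $Y$ be the set of nodes $\nu$ such that for every $\gamma<\delta_\nu$, every $\gamma$-stem $(x,S)$ which is not sure, and every $y\in T_\nu$ above $\gamma$, the stem $(x,S\cup y^\nu)$ is not sure. We have shown that $Y\supseteq Y_\xi$ for all $\xi$. Choose $A$ refining $A_0$ with $\dom(A)\subseteq Y$ and $A(\nu)\subseteq T_\nu$ at successor nodes.

Suppose $X$ lies above $\gamma$ and follows $A$. If $(x,\emptyset)$ is sure, then some initial segment of $X$ satisfies $G$. Suppose it is not sure. We show by induction on the heads $\beta$ that $(x,X_{\le\beta})$ is not sure. Let $\nu=X(\beta)$. There is $\alpha<\beta$, either a head or $\gamma$, such that $X_{(\alpha,\beta)}\in T_\nu$. This holds by the choice of $A$ at a successor head and by (R3a) at a limit head. Now use $\nu\in Y$ and (\ref{stems}). So in this case no initial segment satisfies $G$.
\end{proof}

Fix $\gamma<\delta$. Let $\mathcal X$ be the set of pairs $(x,X)$ with $x$ $\gamma$-small and $X$ a run above $\gamma$. A \emph{neighbourhood} is a nonempty set of the form
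\[
N(\beta,B,A)=\{(x,X)\in\mathcal X:\beta\text{ is a head},\ (x,X_{\le\beta})\in B,\ X_{>\beta}\text{ follows }A\},
\]
where $B$ is a $W$-definable set of $\beta$-stems and $A$ is large. As in Vop\v{e}nka's theorem, the neighbourhoods under inclusion are isomorphic to a poset $\mathbb Q\in W$. Its size is at most $2^\delta$ by (F3).

\begin{claim}\label{clopen}
Suppose $O$ is a $W$-definable union of neighbourhoods. There is a large $A$ with the following property. If $(x,X)\in\mathcal X$ and $S$ is an initial segment of $X$, then ``$(x,S\cup X')\in O$'' has the same truth value for all runs $X'$ above $\gamma$ and above $S$ which follow $A$.
\end{claim}
\begin{proof}
Call a stem $(x,S)$ \emph{inside} iff for some large $A'$, $(x,S\cup X')\in O$ for all runs $X'$ following $A'$. As before, a single $A_0$ witnesses this for every inside $\beta$-stem and all runs above $\beta$. For $X'$ following $A_0$, we then have $(x,S\cup X')\in O$ iff $(x,S\cup S')$ is inside for some initial segment $S'$ of $X'$. Indeed, if the pair lies in $N(\beta,B,A')\subseteq O$, any $S'$ reaching beyond $\beta$ will do. Apply Claim~\ref{open} with $(x,S)$ as the small object.
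\end{proof}

\begin{claim}\label{generic}
For $(x,X)\in\mathcal X$, the neighbourhoods containing $(x,X)$ form a $W$-generic filter $G_{x,X}$ on $\mathbb Q$, and $W[G_{x,X}]=W[x,X]$.
\end{claim}
\begin{proof}
Given two such neighbourhoods, choose a head $\beta$ beyond both of their distinguished heads, above which $X$ follows a common refinement of their large functions. All remaining requirements concern $(x,X_{\le\beta})$ and can be put into $B$. So $G_{x,X}$ is a filter.

Suppose $D\in W$ is dense, and put $O=\bigcup D$. Take $A$ from Claim~\ref{clopen} and a head $\beta$ above which $X$ follows $A$. Let $B$ be the set of $\beta$-stems none of whose prolongations by a run following $A$ lies in $O$. If $(x,X)\notin O$, then $N(\beta,B,A)$ contains $(x,X)$ and is disjoint from $O$. This contradicts density.

Finally, $G_{x,X}$ is definable from $(x,X)$. Conversely, each fact about membership in $x$ or $X$ is fixed by a neighbourhood in $G_{x,X}$.
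\end{proof}

By (F1), Claim~\ref{generic} and the forcing theorem, every $W$-definable subset of $\mathcal X$ is a union of neighbourhoods. Claim~\ref{clopen} with $S=\emptyset$, followed by a diagonal intersection over $\gamma$, gives (T3). Claim~\ref{generic} and (F2) show that $(x,X)$ is $\delta$-small.

A real in $W[x,X]$ is definable from $(x,X)$ and a parameter in $W$. Choose one pure set deciding all its digits. By (R3a), $X_{>\beta}$ lies in this set for some head $\beta$. The real is then definable from $(x,X_{\le\beta})$ and parameters in $W$, so it lies in $W[x]$ by (F1) and (\ref{stems}). This proves (T2), and Theorem~\ref{prikry} follows. \qed

\subsection{Radin families}

Suppose $b=(\tau,\ell)$ is a letter at $\kappa$ on $F$, $a\subseteq\omega$ is infinite, and $(\lambda_n)_{n\in a}$ are labels at $\kappa$ on $F$ with $\lambda_n(0)=n$. We define the sequence $w$ \emph{derived} from these data. Put $\nu_0=(\ell,\tau)$ and $w(0)=\mu_{\nu_0}$. At a stage $\xi>0$, look for the least $n\in a$ such that
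\[
\bigcap_{\eta<\xi}w(\eta)\not\subseteq\mu_{(\lambda_n,w\upharpoonright\xi)}.
\]
If there is one, put $\nu_\xi=(\lambda_n,w\res\xi)$ and $w(\xi)=\mu_{\nu_\xi}$. Otherwise stop. The intersections strictly decrease, so the construction stops before $(2^\kappa)^+$.

Inductively, each $w\res\xi$ is a sequence in both $W$ and $M[r]$. To see that the identity represents $\nu_\xi$ modulo $w(\xi)$, note that the factor map from the ultrapower to $M[r]$ fixes $V^W_{\kappa+1}$ and each of its elements. It therefore fixes every set coded in the ultrapower by a subset of $V^W_{\kappa+1}$.

The associated \emph{Radin family on track $i$} is $e=(e_n)_{n\in a}$, where
\[
e_n=(R_i(w),\ \lambda_n\cup\{(i,w)\}).
\]
We call $a$ its \emph{index set}, and we speak of the pure sets and runs of $e$. We continue to call $e$ a Radin family in larger bases. The stopping condition says that
\begin{equation}\label{repeat}
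\bigcap_\xi w(\xi)\subseteq\mu_{(\lambda_n,w)}\quad\text{for every }n\in a.
\end{equation}
Let $b^{(i)}=(\tau,\ell\cup\{(i,\tau)\})$.

\begin{lemma}\label{idem}
\begin{enumerate}[label=(\alph*)]
\item $b^{(i)}e_n=e_n$ and $e_ke_n=e_n$ for all $k,n\in a$.
\item For every $e_k$-set $Z$ there are a large $A$ and $Y\in\mu_{(\lambda_k,w)}$ such that $y^\nu\in Z$ whenever $\nu\in Y$ and $y$ is a $\nu$-run following $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $A$, let $Z$ consist of the pieces $y^\nu$ with $\nu\in\dom(A)$ and either $y\in A(\nu)$ or $y$ a $\nu$-run following $A$. Then $Z*R_i(w,A)\subseteq R_i(w,A)$. By (\ref{criterion}) and (\ref{repeat}), $Z$ contains a $b^{(i)}$-set and an $e_k$-set. This proves (a). For (b), reflect an inclusion $R_i(w,A)^{e_k}\subseteq j(Z)$.
\end{proof}

In the next three lemmas, $e$ is a Radin family with sequence $w$ and index set $a$, and $F$ now denotes the set of all its tracks, including the track of its heads. We fix $k\in a$.

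\begin{lemma}\label{absorb}
Suppose $w'$ is derived from a letter $b$ with $b|F=e_k$ and from labels $\lambda_n$, $n\in a'\subseteq a$, such that $\lambda_n|F$ is the label of $e_n$. Suppose $0<\xi\le\lh(w')$. For every $w$-large $A$ there is a $(w'\res\xi)$-large $A'$ such that whenever $X$ is a $(w'\res\xi)$-run following $A'$, the trace $X|F$ is a $w$-run following $A$, and every head of $X$ is a limit head of $X|F$.
\end{lemma}
\begin{proof}
Call a pair $(\bar w',\bar w)$ of sequences at the same cardinal \emph{matched} iff:
\begin{enumerate}[label=(\roman*)]
\item For every $\bar w$-large $A$ there is a $\bar w'$-large $A'$ such that for $\nu\in\dom(A')$, the label $\nu|F$ is a limit node in $\dom(A)$, and every $y\in A'(\nu)$ restricts to a $(\nu|F)$-run following $A$.
\item For every $Y\in\bigcup_\eta\bar w(\eta)$ and $\bar w'(0)$-almost every $\nu$, the set $Y\cap V^W_{\delta_\nu}$ belongs to a measure of $h_{\nu|F}$.
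\end{enumerate}
Each pair $(w'\res\eta,w)$ with $\eta>0$ is matched. Indeed, every node used to derive a measure of $w'$ restricts to the label of some $e_n$, which lies in $j(\dom(A))$ by (\ref{repeat}). Also $b$ has a pure set whose members restrict to $w$-runs following $A$. Reflection gives (i), and (ii) holds because $j(Y)\cap V^W_\kappa=Y$.

By reflection again, $(h_\nu,h_{\nu|F})$ is matched for almost every limit node $\nu$ with respect to each $w'(\eta)$, $\eta>0$. Take $A'$ from (i), admitting only such limit nodes, and let $X$ follow $A'$. Then $X|F$ is obtained by placing, in each gap of $X$, a run which follows $A$ and is a run for the node at the end of that gap. Its heads form a club and it follows $A$. It remains to check (R3) at the limit heads of $X$ and at $\kappa$. There (R3a) follows from (i) and (R3a) for $X$. By (ii), cofinally many of the inserted runs have a head with label in any given $Y\in\bigcup_\eta\bar w(\eta)$. This gives (R3b).
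\end{proof}

The next lemma lets us shift the period of an infinite alternating concatenation.

\begin{lemma}\label{shift}
Suppose $u,v$ are letters with $(vu)|F=e_k$. Let $w'$ be any sequence derived from $uv$, let $i'$ be a new track, and let $c=(R_{i'}(w'\res1),\lambda)$, where $\lambda|F$ is the label of $e_k$. Then $(vc)|F=e_k$.
\end{lemma}
\begin{proof}
Let $A$ be $w$-large. In $V[K]$, choose $A=A_0,A_1,\dots$ and $Y_0,Y_1,\dots$ as in Lemma~\ref{exist}. Let $Z_m$ be the set of pieces $y^\nu$ such that $\nu\in\dom(A_m)$ is a limit node, $y$ is a $\nu$-run following $A_m$, and each of $Y_0,\dots,Y_m$ contains the label of a head of $y$. By (\ref{criterion}) and (\ref{repeat}), $Z_m$ contains an $e_k$-set. By Lemma~\ref{product}, there are decreasing $u$-sets $P_m$ and decreasing $v$-sets $Q_m$ with $(Q_m*P_m)|F\subseteq Z_m$.

Since $P_m*Q_m$ contains a $uv$-set, there is a $(w'\res1)$-large $B_m$, defined only on successor nodes, such that for $y\in B_m(\nu)$ the piece $y^\nu$ lies in $P_m*Q_m$ after erasing track $i'$. So after this erasure, a member of $Q_0*R_{i'}(w'\res1,B_0)$ is an unbounded increasing union
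\[
v_0\cup(u_0\cup v_1)\cup(u_1\cup v_2)\cup\cdots
\]
with $v_0\in Q_0$, $u_n\in P_{m(n)}$ and $v_{n+1}\in Q_{m(n)}$. By (R3a), we may choose the decomposition so that $m(n)\to\infty$. Every piece $(v_n\cup u_n)|F$ lies in $Z_0$, and for each $m$ all but finitely many lie in $Z_m$. Their union is therefore a $w$-run following $A$.
\end{proof}

Now let $w'$ be derived from the letter $e_k$ and the labels of $e_n$, $n\in a$. Fix a track $i\notin F$. Put $b=e_k^{(i)}$, and let $c_n$ be the letter with type $R_i(w'\res1)$ and with the label of $e_n$. If $X$ is a $w'$-run and $x$ is a set of its successor heads, let $X[x]$ be the result of erasing track $i$ at all positions outside $x$.

\begin{lemma}\label{indisc}
\begin{enumerate}[label=(\alph*)]
\item For every pure set $T$ of $be_k$ there is a $w'$-large $A'$ such that $X[\{\beta\}]\in T$ whenever $X$ follows $A'$ and $\beta$ is a successor head.
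\item Suppose $m<\omega$ and $T_n$ is pure for $c_nb^me_k$ for each $n\in a$. There is a $w'$-large $A'$ with the following property. Suppose $X$ follows $A'$, $x$ is a bounded set of successor heads of order type $\omega+m$, and $\delta$ is the supremum of its first $\omega$ elements. Then $n=X(\delta)(0)\in a$ and $X[x]\in T_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a sequence $\bar w$ \emph{good} iff for every $(\bar w\res1)$-large $B$ there is a $\bar w$-large $A'$ such that:
\begin{quote}
$(\dagger)$ If $X$ is a $\bar w$-run following $A'$, $\beta$ is a successor head with label $\nu$, and $\alpha<\beta$ is $0$ or any head, then $\nu\in\dom(B)$ and $(X|F)_{(\alpha,\beta)}\in B(\nu)$.
\end{quote}
Every nonempty initial segment of $w'$ is good. Indeed, $j(B)(\nu_0)$ contains all $w$-runs following some $A$. So for almost every successor node $\nu$, $B(\nu)$ contains all $(\nu|F)$-runs following $A$. Lemma~\ref{absorb} then gives $(\dagger)$. By reflection, $h_\nu$ is good for almost every limit node $\nu$.

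We prove (b). Choose $c_n$-sets $Z_n$, a $b$-set $Z$ and a pure set $T$ of $e$ such that $Z_n*Z*\dots*Z*T\subseteq T_n$ for all $n$, with $m$ copies of $Z$. By (\ref{criterion}), there is a $(w'\res1)$-large $B$ such that $y^\nu\in Z$ whenever $y\in B(\nu)$, and $R_i(w'\res1,B)^{c_n}\subseteq j(Z_n)$ for all $n$. Choose $A'$ satisfying $(\dagger)$ for $B$ and the conclusion of Lemma~\ref{absorb} for $T$. By reflection we may also require the following of each limit node $\nu\in\dom(A')$: the sequence $h_\nu$ is good, $n=\ell_\nu(0)\in a$, and every $(h_\nu\res1)$-run following $B$, with $\ell_\nu$ added on top, lies in $Z_n$.

Let $X,x,\delta$ be as stated and put $\nu=X(\delta)$. Then $X[x]_{<\delta}$ is an $(h_\nu\res1)$-run following $B$. Here (R3a) follows by applying the goodness of $h_\nu$ to the tails of $X_{<\delta}$, and (R3b) follows from (R3a) because there is only one measure. Thus $X[x]_{\le\delta}\in Z_n$. The next $m$ pieces, ending at the remaining points of $x$, lie in $Z$ by $(\dagger)$. The final tail lies in $T$. This proves (b). Part (a) is the same argument with one piece from $Z$ and none from $Z_n$.
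\end{proof}

\section{The amalgamation of frames}\label{sec:frames}

A \emph{frame} is a triple $\ff=(F,e,\vec p\,)$, where $e$ is a Radin family with set of tracks $F$ and index set $a$, and $\vec p=p_1\cdots p_m$ is a possibly empty word of letters on $F$ such that
\[
\vec p\,e_n=e_n\quad\text{for }n\in a.
\]
The word records a way of splitting off finitely many pieces from the beginning of a run. Components of $\ff'$, $\ff_1$, etc.\ are named accordingly. Frames exist: derive $e$ from a letter whose only pure set is $\{\emptyset\}$, and take the empty word.

A frame $\ff'$ \emph{extends} $\ff$ iff $F\subseteq F'$, $a'\subseteq a$, $e'_n|F=e_n$ for $n\in a'$, and the word of $\ff'$ is a concatenation $\pi_1\cdots\pi_m\zeta$ of nonempty words such that:
\begin{enumerate}
\item the first and last letters of $\pi_l$ are $p_l$, and $\pi_l|F=p_l$;
\item the first letter of $\zeta$ is $e_{\min a}$, and $(\zeta e'_n)|F=e_n$ for $n\in a'$.
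\end{enumerate}
The one-letter word $\pi_l=p_l$ is allowed. Extension is transitive: substitute the words of the second extension for the letters of the first, and use Lemma~\ref{product}(c). It also persists to larger bases.

Suppose $a'\subseteq a$ is infinite, $k\in a'$ and $i\notin F$. Let $e'$ be the Radin family on track $i$ derived from $e_k$ and the labels of $e_n$, $n\in a'$. By Lemmas~\ref{idem} and~\ref{absorb},
\[
(F\cup\{i\},\ e',\ \vec p\,e_{\min a}\,e_k^{(i)})
\]
is a frame extending $\ff$. We call it a \emph{simple extension} of $\ff$ on track $i$.

\begin{lemma}\label{amalgam}
Suppose $\ff_1,\ff_2$ extend $\ff$, $F_1\cap F_2=F$, and $a_3\subseteq a_1\cap a_2$ is infinite. Let $i',i''$ be distinct tracks outside $F_1\cup F_2$. Then there is a frame $\ff_3$ on $F_1\cup F_2\cup\{i',i''\}$ with index set $a_3$ which extends both $\ff_1$ and $\ff_2$.
\end{lemma}
\begin{proof}
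Fix $k\in a_3$ and put $k_0=\min a$. For $t=1,2$, write the word of $\ff_t$ as $\pi^t_1\cdots\pi^t_m\zeta_t$, write $e^t$ for its Radin family, and put
\[
\sigma_t=\pi^t_1\cdots\pi^t_m,\qquad \rho_t=\zeta_t\,e^t_{\min a_t}\,e^t_k.
\]
Since $\rho_t$ begins with $e_{k_0}$, Lemma~\ref{idem} gives
\begin{equation}\label{identities}
\sigma_t\rho_t=e^t_k,\qquad \vec p\,\rho_t=e_k\rho_t=\rho_t,\qquad \sigma_t|F_{3-t}=\vec p,\qquad \rho_t|F_{3-t}=e_k.
\end{equation}
Let $\pi_l$ be $\pi^1_l$ with its last letter replaced by the word $\pi^2_l$. It is also $\pi^2_l$ with its first letter replaced by the word $\pi^1_l$. Put $\sigma=\pi_1\cdots\pi_m$. Then $\sigma|F_t=\sigma_t$.

Put $u=\sigma_2\rho_1$ and $v=\sigma_1\rho_2$. By (\ref{identities}),
\[
(uv)|F_2=\sigma_2\,e_k\,\vec p\,\rho_2=e^2_k,\qquad (vu)|F_1=\sigma_1\,e_k\,\vec p\,\rho_1=e^1_k.
\]
For $n\in a_3$, let $\lambda_n$ be the union of the labels of $e^1_n$ and $e^2_n$, which agree on $F$. Derive $w'$ from $uv$ and these labels, and let $c=(R_{i'}(w'\res1),\lambda_k)$. Lemma~\ref{absorb} gives $c|F_2=e^2_k$, and Lemma~\ref{shift} gives $(vc)|F_1=e^1_k$. Put
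\[
b=\sigma\rho_1vc.
\]
Then
\[
b|F_1=\sigma_1\rho_1e^1_k=e^1_k,\qquad b|F_2=\sigma_2\,e_k\,\vec p\,\rho_2\,e^2_k=e^2_k.
\]
Let $e^3$ be the Radin family on track $i''$ derived from $b$ and $(\lambda_n)_{n\in a_3}$. By Lemma~\ref{absorb}, $e^3_n|F_t=e^t_n$. Let $c'$ be $c$ with its label replaced by that of $b^{(i'')}$. We take $\sigma\rho_1\sigma_1\rho_2c'$ as the word of $\ff_3$. Its product is $b^{(i'')}$, so $\ff_3$ is a frame by Lemma~\ref{idem}.

To see that $\ff_3$ extends $\ff_1$, divide its word as
\[
(\sigma\zeta_1)\ (e^1_{\min a_1}e^1_k\,v\,c').
\]
The first part arises from the word of $\ff_1$ by replacing the last letter $p_l$ of each $\pi^1_l$ by $\pi^2_l$. This word begins and ends with $p_l$ and restricts on $F_1$ to $p_l$. The second part begins with $e^1_{\min a_1}$ and restricts on $F_1$ to $e^1_k$, so it serves as $\zeta$.

To see that $\ff_3$ extends $\ff_2$, divide its word as
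\[
(\sigma\rho_1\sigma_1\zeta_2)\ (e^2_{\min a_2}e^2_k\,c').
\]
The first part arises from the word of $\ff_2$ by replacing the first letter of each $\pi^2_l$ by $\pi^1_l$, and the first letter $e_{k_0}$ of $\zeta_2$ by $\rho_1\sigma_1e_{k_0}$. The last word begins and ends with $e_{k_0}$, and restricts on $F_2$ to $e_k\,\vec p\,e_{k_0}=e_{k_0}$. The second part restricts on $F_2$ to $e^2_k$ and serves as $\zeta$.
\end{proof}

\section{The model}\label{sec:model}

\subsection{The forcing}

We define a poset $\mathbb S\in V[K]$. A \emph{condition} is a triple $s=(r,\ff,X)$ such that $V[r]$ is a base, $\ff$ is a frame in $V[r]$, $X$ is a trace on $F$, and for some $\beta<\kappa$, the trace $X_{\le\beta}$ belongs to $V[r]$ and is $\beta$-small over it, while $X_{>\beta}$ is a run of $e$. Define
\[
(r',\ff',X')\le(r,\ff,X)
\]
iff $r\in V[r']$, $X'|F=X$, $\ff'$ equals or extends $\ff$, and no track in $F'\setminus F$ belongs to $V[r]$. The last clause will keep apart the new tracks of mutually generic extensions.

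\begin{lemma}\label{basic}
Suppose $s=(r,\ff,X)$ is a condition and $W=V[r]$.
\begin{enumerate}[label=(\alph*)]
\item $X_{\le\delta}$ is $\delta$-small for all large heads $\delta$. The model $W[X]$ has the same reals as $W$, and each of its bounded subsets of $\kappa$ lies in some $W[X_{\le\delta}]$.
\item Suppose $\delta$ is a large head, $W[X_{\le\delta}]\subseteq W'$, and $W'$ is a $\Col(\omega,(2^\delta)^V)$-generic extension of $V$. Suppose $\ff'$ is a frame in $W'$ which equals or extends $\ff$, with all new tracks outside $W$. Then there is $(r',\ff',X')\le s$ with $W'\subseteq V[r']$.
\item $\kappa$ has uncountable cofinality in $W[X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use (\ref{stems}) and (T2). For bounded subsets of $\kappa$, repeat the last paragraph of the proof of Theorem~\ref{prikry} with fewer than $\kappa$ digits.

(b) Since $e'_n|F=e_n$, for every $\gamma$ the restrictions of the runs of $e'$ above $\gamma$ include a pure set of $e$. By (T1) and (R3a), for every large head $\beta$ there is a run $Y$ of $e'$ above $\beta$ with $Y|F=X_{>\beta}$. By (\ref{stems}), $X_{\le\beta}$ is $\beta$-small over $W'$. Let $r'$ code a collapse witnessing this, and put $X'=X_{\le\beta}\cup Y$.

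(c) Suppose $f:\omega\to\kappa$ lies in $W[X]$, and fix a definition of $f$ from $X$ and a parameter in $W$. Let $w'$ be as in Lemma~\ref{indisc}. As in (b), a tail of $X$ is the restriction of a $w'$-run $Y$. Apply (T3) for $be_k$ to the countably many statements ``$f(n)$ exceeds the unique position on track $i$''. By Lemma~\ref{indisc}(a), there is a head $\gamma$ of $Y$ such that for every $n$, the truth value of $f(n)>\beta$ is the same for all successor heads $\beta>\gamma$ of $Y$. These heads are unbounded, so the value is ``false''. Thus $f$ is bounded.
\end{proof}

Let $\Gamma\subseteq\mathbb S$ be $V[K]$-generic. Let $N$ be the class of sets hereditarily definable in $V[K][\Gamma]$ from $\Gamma$, finitely many members of $\Gamma$, and parameters in $V$. Then $N\models\mathrm{ZF}$ and $V[r][X]\subseteq N$ for each $(r,\ff,X)\in\Gamma$. Since $\Gamma$ is directed, each element of $N$ is definable from $\Gamma$, $X$ and a parameter in $V[r]$, for any sufficiently strong $(r,\ff,X)\in\Gamma$.

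\subsection{Homogeneity}

Fix a condition $s=(r,\ff,X)$ and put $W=V[r]$. Fix a nonprincipal ultrafilter $\DD$ on $\omega$ in $W$ with $a\in\DD$. An infinite set \emph{diagonalizes} $\DD$ iff it is almost contained in each member of $\DD$.

Suppose $x$ is a bounded subset of $\kappa$ and $S$ is a bounded trace on $F$. A \emph{continuation} of $(x,S)$ is a triple $(r',\ff',S')$ such that:
\begin{enumerate}
\item $V[r']$ is a base containing $r$, $x$ and $S'$;
\item $\ff'$ is a frame in $V[r']$ extending $\ff$, its new tracks lie outside $W$, and $a'$ diagonalizes $\DD$;
\item $S'$ is a bounded trace on $F'$ with $S'|F=S$.
\end{enumerate}
It \emph{secures} a statement $\psi$ about a trace iff for all $Y$ in some pure set of $e'$, the triple $(r',\ff',S'\cup Y)$ is a condition forcing $\psi(S'\cup Y)$.

\begin{lemma}\label{secure}
Suppose $(r_1,\ff_1,X_1)\le s$ forces $\psi(X_1)$, where $x$ and the parameters of $\psi$ other than $\dot\Gamma$ lie in $V[r_1]$, and $a_1$ diagonalizes $\DD$. Then for all large heads $\delta$ of $X_1$, some continuation of $(x,X_{\le\delta})$ with frame $\ff_1$ secures $\psi$.
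\end{lemma}
\begin{proof}
In $V[r_1]$, choose a pure set $T$ deciding ``$(r_1,\ff_1,S'\cup Y)$ is a condition forcing $\psi(S'\cup Y)$'', with $S'$ as the small object. For large heads $\delta$ we have $(X_1)_{>\delta}\in T$, so the value at $S'=(X_1)_{\le\delta}$ is ``true''. Enlarge $r_1$ to absorb $S'$, and take $Y$ above the size of this enlargement.
\end{proof}

\begin{lemma}\label{copy}
Suppose $W[x,S]$ has the same reals as $W$. Let $\mathcal C_1,\mathcal C_2$ be nonempty sets of continuations of $(x,S)$, definable from parameters in $W[x,S]$. Then there are $(r_t,\ff_t,S_t)\in\mathcal C_t$ and a base $V[r_3]$ containing $r_1,r_2$ such that:
\begin{enumerate}[label=(\alph*)]
\item $a_1\cap a_2$ is infinite and $F_1\cap F_2=F$.
\item For each infinite $a_3\subseteq a_1\cap a_2$ in $V[r_3]$, the frame $\ff_3$ of Lemma~\ref{amalgam} can be formed in $V[r_3]$ so that the following holds. If $(r_t,\ff_t,S_t)$ secures $\psi_t$ for $t=1,2$, then for all $Y$ in some pure set of $e^3$, the triple $(r_3,\ff_3,S_1\cup S_2\cup Y)$ is a condition forcing $\psi_t(S_t\cup Y|F_t)$ for both $t$.
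\end{enumerate}
\end{lemma}
\begin{proof}
Put $W^*=W[x,S]$. By (F2), for some $\lambda<\kappa$ each $\mathcal C_t$ has a member in a $\Col(\omega,\lambda)$-generic extension of $W^*$. By (F1) and the homogeneity of the collapse, it has a member in every such extension. Take mutually generic $g_1,g_2$ over $W^*$ and choose $(r_t,\ff_t,S_t)\in\mathcal C_t\cap W^*[g_t]$. The tracks in $F_t\setminus F$ are reals outside $W$, hence outside $W^*$, and hence outside $W^*[g_{3-t}]$.

Work below conditions forcing that the names $\dot a_t$ diagonalize $\DD$. For any such condition $q$, the set of $n$ which some extension of $q$ forces into $\dot a_t$ is a real in $W^*$, hence in $W$. It must belong to $\DD$. Any two of these sets have infinite intersection, so the product forces that $\dot a_1\cap\dot a_2$ is infinite. This proves (a).

Let $V[r_3]$ be a base containing $W^*[g_1,g_2]$ and two further reals, and use these reals as $i',i''$. For $Y$ in a suitable pure set of $e^3$, each $Y|F_t$ lies in the pure set which secures $\psi_t$. If $Y$ is also sufficiently high, then $(r_3,\ff_3,S_1\cup S_2\cup Y)$ is a condition below both $(r_t,\ff_t,S_t\cup Y|F_t)$.
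\end{proof}

Call $(r',\ff',X')\le s$ \emph{suitable for $x$} iff $x\in V[r']$ and $a'$ diagonalizes $\DD$.

\begin{lemma}\label{homog}
Suppose $x$ is a bounded subset of $\kappa$, $W[X,x]$ has the same reals as $W$, and $c\in W$. No two conditions suitable for $x$ force opposite truth values for a formula $\varphi(x,X,c,\dot\Gamma)$.
\end{lemma}
\begin{proof}
Suppose $(r_t,\ff_t,X_t)$ is suitable and forces $\varphi_t$, where $\varphi_1=\varphi$ and $\varphi_2=\neg\varphi$. Let $G_t(x,S)$ say that some continuation of $(x,S)$ secures the statement $\varphi_t(x,\,\cdot\,|F,c,\dot\Gamma)$. This is a $W$-definable property. By Lemma~\ref{copy}, it suffices for a contradiction to find $\delta$ such that $G_1(x,X_{\le\delta})$ and $G_2(x,X_{\le\delta})$ both hold.

By Lemma~\ref{measure}, choose for each $k\in a$ an $e_k$-set $Z_k$ deciding $G_1(x,S\cup z)$ as a property of the piece $z$. By Lemma~\ref{idem}(b), there are a large $A$ and sets $Y_k$ of limit nodes such that the label of $e_k$ is in $j(Y_k)$, and $Z_k$ contains $y^\nu$ whenever $\nu\in Y_k$ and $y$ is a $\nu$-run following $A$.

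Choose a head $\delta_1$ of $X_1$ large enough that, with $S=X_{\le\delta_1}$, the pair $(x,S)$ is $\delta_1$-small, $X_{>\delta_1}$ is a run following $A$, and Lemma~\ref{secure} gives a continuation $(r',\ff_1,S')$ witnessing $G_1(x,S)$. Put
\[
d=\{k\in a: G_1(x,S\cup z)\text{ for all }z\in Z_k\text{ above }\delta_1\}.
\]
Then $d\in W[x,S]$ by (F1), so $d\in W$.

We show that $a_1\subseteq d$. Let $k\in a_1$. Since $e^1_ke^1_k=e^1_k$, the pure set used by $(r',\ff_1,S')$ contains $Z*T$ for some $e^1_k$-set $Z$ and some pure set $T$ of $e^1$. By Lemma~\ref{product}(c), there is an arbitrarily high $z'\in Z$ with $z'|F\in Z_k$. Replacing $S'$ by $S'\cup z'$ and enlarging $r'$ to absorb $z'$, we obtain a witness to $G_1(x,S\cup z'|F)$. So $k\in d$.

It follows that $d\in\DD$, and we may pick $k\in d\cap a_2$. Consider the set of nodes for $e^2$ whose restriction to $F$ lies in $Y_k$. It has measure one for the measure derived from the label of $e^2_k$, and so has a subset of measure one in the base where $e^2$ was defined. By (\ref{repeat}), this subset belongs to some measure of the sequence of $e^2$. By (R3b), $X_2$ has unboundedly many heads $\delta$ with $X(\delta)\in Y_k$.

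Choose such a $\delta>\delta_1$ large enough for Lemma~\ref{secure} to give $G_2(x,X_{\le\delta})$. The piece $X_{(\delta_1,\delta]}$ belongs to $Z_k$. Since $k\in d$, we also have $G_1(x,X_{\le\delta})$.
\end{proof}

Call $s\in\Gamma$ \emph{settled} iff for some ultrafilter $\DD$ as above, $\Gamma$ contains an extension of $s$ whose index set diagonalizes $\DD$. Every condition has such an extension in $\mathbb S$: make $\DD$ countable and apply Lemma~\ref{basic}(b) to a simple extension. So by density every member of $\Gamma$ is extended by a settled one.

If $s=(r,\ff,X)$ is settled and $c\in V[r]$, then by Lemma~\ref{homog} the formula $\varphi(X,c,\Gamma)$ holds iff some condition suitable for $\emptyset$ forces it. By (F1), we conclude:
\begin{equation}\label{capture}
\begin{gathered}
\text{Every set of ordinals definable in $V[K][\Gamma]$ from $\Gamma$, $X$}\\
\text{and a parameter in $V[r]$ belongs to $V[r][X]$.}
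\end{gathered}
\end{equation}
By Lemma~\ref{basic} and density, every ordinal below $\kappa$ is countable in $N$, and $\kappa$ has uncountable cofinality in $N$. Hence $\kappa=\omega_1^N$ and $\kappa$ is regular in $N$. Likewise, every bounded subset of $\kappa$ in $N$ belongs to $V[r]$ for some $(r,\ff,X)\in\Gamma$.

\subsection{The partition relations}

\begin{lemma}\label{partition}
$N\models\kappa\to(\kappa)^{\omega+m}_2$ for every $m<\omega$.
\end{lemma}
\begin{proof}
Suppose $s=(r,\ff,X)$ forces that a formula with parameters $X$, $\dot\Gamma$ and $c\in W=V[r]$ defines a colouring $P:[\kappa]^{\omega+m}\to2$ in $N$. We find an extension of $s$ which supplies a homogeneous set. Fix $\DD$ as above. Let $\theta(x,X)$ say that some extension of $(r,\ff,X)$ suitable for $x$ forces $P(x)=1$. This is a $W$-definable property of $(x,X)$.

In $W$, form $w'$, $b$ and $c_n$ as in Lemma~\ref{indisc}. For $n\in a$, choose a pure set $T_n$ of $c_nb^me_k$ which decides the following property of $(S,Y)$: ``$\theta(x,S\cup Y|F)$ holds, where $x$ is the set of positions of $Y$ on track $i$''. Let $A'$ be given by Lemma~\ref{indisc}(b).

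By Lemma~\ref{basic}(b), take $s'=(r',\ff',X')\le s$, where $\ff'$ is the simple extension given by $w'$, with its track renamed to a real outside $W$. Choose a head $\gamma$ of $X'$ such that $X_{\le\gamma}$ is $\gamma$-small and $X'_{>\gamma}$ is a run following $A'$. Let $d$ be the set of $n\in a$ for which $T_n$ gives the value ``true'' at $S=X_{\le\gamma}$. Then $d\in W[X]$, so $d\in W$.

Suppose $x$ is a bounded set of successor heads of $X'$ above $\gamma$, of order type $\omega+m$. Let $\delta_x$ be the supremum of its first $\omega$ elements. Lemma~\ref{indisc}(b) and (T2) give:
\begin{equation}\label{colour}
W[X,x]\text{ has the same reals as }W,\qquad \theta(x,X)\iff X(\delta_x)(0)\in d.
\end{equation}

Take $s''=(r'',\ff'',X'')\le s'$, where $\ff''$ is a simple extension of $\ff'$ whose index set $a''$ diagonalizes $\DD$ and is either contained in $d$ or disjoint from $d$. By Lemma~\ref{absorb} and (R3a), there is a final segment $C$ of the heads of $X''$, lying above $\gamma$, such that each $\beta\in C$ is a limit head of $X'$ and $X(\beta)(0)\in a''$. Put
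\[
H=\{\text{the least head of $X'$ above }\beta:\beta\in C\}.
\]
This is an unbounded set of successor heads of $X'$, and all its limit points below $\kappa$ lie in $C$.

Suppose $s''\in\Gamma$. Then $H\in N$. Let $x\in N$ be a subset of $H$ of order type $\omega+m$. It is bounded, so some member of $\Gamma$ below $s''$ is suitable for $x$ and decides $P(x)$. By Lemma~\ref{homog} and (\ref{colour}),
\[
P(x)=1\iff\theta(x,X)\iff a''\subseteq d.
\]
Thus $H$ is homogeneous.
\end{proof}

The relations with finite exponent follow from the one with exponent $\omega$.

\subsection{The nonexistence of measures}

\begin{lemma}\label{nomeasure}
There is no measurable cardinal in $N$.
\end{lemma}
\begin{proof}
Suppose $\lambda>\kappa$ carries a measure $\UU$ in $N$. Choose a settled $(r,\ff,X)$ from which $\UU$ is definable. Applying (\ref{capture}) to an enumeration of $\mathcal P(\lambda)^{V[r][X]}$, we get $\UU\cap V[r][X]\in V[r][X]$. So $\lambda$ is measurable in this model of ZFC, and hence inaccessible in $V$. This contradicts our assumption on $V$.

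It remains to consider $\kappa=\omega_1^N$. Suppose $s=(r,\ff,X)$ forces that a formula with parameters $X$, $\dot\Gamma$ and $c\in W=V[r]$ defines a measure $\UU$ on $\kappa$ in $N$. Fix $\DD$ as above. Given a trace and a track $i$, let $\Psi_i(\beta)$ be the value on track $0$ at the last position $\le\beta$ on track $i$. If there is no such position, or no integer value there, put $\Psi_i(\beta)=0$.

Extend $s$ by a simple extension on a track $i$, with an index set diagonalizing $\DD$. By the countable completeness of $\UU$, a further extension forces $\Psi_i^{-1}\{n\}\in\UU$ for some particular $n$. By Lemma~\ref{secure}, there is $S=X_{\le\delta}$ for which the following set $\mathcal C$ is nonempty. It consists of the continuations $(r',\ff',S')$ of $(\emptyset,S)$ such that for some $i$ and $n$, the frame $\ff'$ equals or extends a simple extension of $\ff$ on track $i$, and the continuation secures
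\begin{quote}
``the set $\UU$ defined from the restriction of the trace to $F$ is a filter on $\kappa$ with no bounded member, and $\Psi_i^{-1}\{n\}\in\UU$''.
\end{quote}
Apply Lemma~\ref{copy} with $\mathcal C_1=\mathcal C_2=\mathcal C$. Let $i_t,n_t$ be the witnesses for the two continuations obtained, and put
\[
a_3=(a_1\cap a_2)\setminus\{n_1,n_2\}.
\]
Form $\ff_3$ as in Lemma~\ref{amalgam}, using for each $\ff_t$ the division of its word obtained by composing through the simple extension on track $i_t$. In the notation of that proof, $\sigma_t|(F\cup\{i_t\})=\vec p$. Therefore $\sigma\rho_1$ and $u$ restrict on $F\cup\{i_2\}$ to $e_k$, while $v$ restricts on $F\cup\{i_1\}$ to $e_k$. The label of $\sigma\rho_1$ and of $u$ is that of $e^1_k$, and the label of $v$ is that of $e^2_k$.

Call a piece a \emph{$t$-piece} iff it has no position on track $i_{3-t}$, and its last position lies on track $i_t$ and has value $k$ on track $0$. By Lemma~\ref{product}, the letter $b=\sigma\rho_1vc$ has a pure set each of whose members is an unbounded increasing union of $\omega$ many pieces, alternately $1$-pieces and $2$-pieces. By reflection, there is a pure set $T$ of $e^3$ such that in every $Y\in T$:
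\begin{enumerate}
\item each gap is such an alternating union, cofinal in the head at which the gap ends;
\item each head lies on both tracks $i_1,i_2$ and has a value in $a_3$ on track $0$.
\end{enumerate}

Let $Y\in T$, and let $\beta$ be above its first head. Let $\beta_0$ be the largest ordinal $\le\beta$ which is either a head or the last position of one of the alternating pieces. The next piece after $\beta_0$ ends above $\beta$. Say it is a $t$-piece. Then $\beta_0$ is a head or the end of a $(3-t)$-piece, and so it is the last position $\le\beta$ on track $i_{3-t}$. Thus $\Psi_{i_{3-t}}(\beta)\in a_3$. It follows that
\[
\Psi_{i_1}^{-1}\{n_1\}\cap\Psi_{i_2}^{-1}\{n_2\}
\]
is bounded in $\kappa$. But by Lemma~\ref{copy}(b), for some $Y\in T$ the condition $(r_3,\ff_3,S_1\cup S_2\cup Y)$ forces both sets into the filter defined from $S\cup Y|F$, and forces that this filter has no bounded member. This is a contradiction.
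\end{proof}

Theorem~\ref{main} follows from Lemmas~\ref{partition} and~\ref{nomeasure}.

\begin{thebibliography}{10}

\bibitem{chan}
William Chan.
\newblock An introduction to combinatorics of determinacy.
\newblock arXiv:1906.04344.

\bibitem{gitik}
Moti Gitik.
\newblock Prikry-type forcings.
\newblock In {\em Handbook of set theory}, pages 1351--1447. Springer, Dordrecht, 2010.

\bibitem{hmw}
J.~M. Henle, A.~R.~D. Mathias, and W.~Hugh Woodin.
\newblock A barren extension.
\newblock In {\em Methods in mathematical logic}, volume 1130 of {\em Lecture Notes in Math.}, pages 195--207. Springer, Berlin, 1985.

\bibitem{kleinberg}
E.~M. Kleinberg.
\newblock Strong partition properties for infinite cardinals.
\newblock {\em J. Symbolic Logic}, 35(3):410--428, 1970.

\bibitem{lz}
Paul~B. Larson and Jind\v{r}ich Zapletal.
\newblock {\em Geometric set theory}, volume 248 of {\em Mathematical Surveys and Monographs}.
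\newblock American Mathematical Society, Providence, RI, 2020.

\bibitem{mitchell1}
William Mitchell.
\newblock How weak is a closed unbounded ultrafilter?
\newblock In {\em Logic Colloquium '80}, pages 209--230. North-Holland, Amsterdam, 1982.

\bibitem{mitchell2}
William Mitchell.
\newblock One repeat point gives a closed, unbounded ultrafilter on $\omega_1$.
\newblock arXiv:1403.4690.

\bibitem{radin}
Lon~Berk Radin.
\newblock Adding closed cofinal sequences to large cardinals.
\newblock {\em Ann. Math. Logic}, 22:243--261, 1982.

\bibitem{solovay}
Robert~M. Solovay.
\newblock A model of set-theory in which every set of reals is Lebesgue measurable.
\newblock {\em Ann. of Math. (2)}, 92:1--56, 1970.

\bibitem{spector}
Mitchell Spector.
\newblock Weak partition relations and measurability.
\newblock {\em J. Symbolic Logic}, 51:33--38, 1986.

\end{thebibliography}

\end{document}
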